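\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\rdim}{\mathsf{dim}}
\DeclareMathOperator{\pd}{pd}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
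\newcommand{\kI}{\mathcal{I}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\md}{\text{--}\mathsf{mod}}

\title[Resolutions of polylogarithmic dimension]{Singular curves and resolutions of polylogarithmic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category of coherent sheaves on a reduced projective curve with singularities of multiplicity at most $e$ has Rouquier dimension $O(\log^2 e)$. The same estimate holds for a suitable categorical resolution, which is given by a sheaf of orders and is glued from the normalization and a quasi--hereditary algebra. Known examples have dimension at least $\lfloor\log_2 e\rfloor-1$, so the estimate is optimal up to the exponent of the logarithm.

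The bound $O(\log^2 e)$ holds, more generally, for projective Cohen--Macaulay schemes of any fixed dimension, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced projective curve over an algebraically closed field $\kk$ and $\widetilde X$ its normalization. Burban, Drozd and Gavran \cite[Theorem 6.5]{bdg} used K\"onig's order to build a categorical resolution of $X$ out of $\widetilde X$ and a quasi--hereditary algebra. They deduced that the Rouquier dimension of $D^b(\Coh(X))$ is at most $\ell+1$, where $\ell$ is the \emph{level} of $X$, and also at most two more than the global dimension of that algebra \cite[Corollary 7.2]{bdg}. We construct a resolution whose dimension is controlled by the \emph{logarithm of the multiplicity}. For integers $d\ge0$ and $e\ge1$ put
\begin{equation}\label{E:beta}
n=\lfloor 2\log_2e\rfloor+1,\qquad h=(d+1)(d+n+3),\qquad \beta(d,e)=6h(h+66n).
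\end{equation}
For fixed $d$ we have $\beta(d,e)=O(\log^2e)$. The constants have not been optimized. Assume that all points of $X$ have multiplicity at most $e$. Our results are the following.

\medskip\noindent
1.~We have $\rdim D^b(\Coh(X))<\beta(1,e)$, whatever the level and the embedding dimension of the singularities. In particular, an integral curve of arithmetic genus $g\ge2$ has Rouquier dimension $O(\log^2g)$. See Corollary \ref{C:curves}.

\medskip\noindent
2.~There is a sheaf of orders $\kA$ of finite global dimension such that $\bbX=(X,\kA)$ is a categorical resolution of $X$. The category $D^b(\Coh(\bbX))$ is a recollement of $D^b(\Coh(\widetilde X))$ and the derived category of a quasi--hereditary algebra, and
$$
\rdim D^b(\Coh(\bbX))\le\beta(2,e)+1 .
$$
See Theorem \ref{T:resolution}. In general $\kA$ is not K\"onig's order.

\medskip\noindent
3.~If $X$ is any projective Cohen--Macaulay scheme of dimension $d$ with multiplicities at most $e$, reduced or not, then $\rdim D^b(\Coh(X))<\beta(d,e)$. See Theorem \ref{T:main}. For $d=0$ this says that the derived category of a commutative algebra of vector space dimension $e$ has dimension $O(\log^2e)$.

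\medskip\noindent
4.~None of these bounds can be replaced by a function smaller than $\lfloor\log_2e\rfloor-1$. For curves this is explained in Section \ref{S:examples}. We have not been able to decide whether the square of the logarithm is necessary.

\medskip
Smooth curves have Rouquier dimension one by Orlov \cite{or}, and rational curves with nodes and cusps were treated in \cite{bd}. Later estimates for singular curves, obtained by descent along the normalization and involving $\delta$--invariants, are due to Lank \cite{la} and Lank--Olander \cite{lo}. For singularity categories see Dao--Takahashi \cite{dt}. That curves can have arbitrarily large Rouquier dimension was observed in \cite[Example 2.17]{bc}. We know of no earlier general bound that is sublinear in the multiplicity or in the genus.

The proof has three steps. The theorem of Eakin and Sathaye \cite{es}, applied to the ideal of the diagonal, gives a finite map $X\to\PP^r$ whose relative diagonal is nilpotent of order $n$ along valuations, with both $r$ and $n$ of size $\log e$. After an alteration of $\PP^r$, the scheme $X$ then becomes a thickening of order $O(n)$ of a normal crossings divisor. Such a thickening has a non--commutative resolution of global dimension $O(n+r)$.

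Several tools are borrowed. Our tiled algebras are variants of those of Auslander \cite{au}, K\"onig \cite{koe} and Kuznetsov--Lunts \cite[Section 5]{kl}. Chains of partial products of an equation appear in \cite{bikr}. The passage from a resolution of the diagonal to a generator is Rouquier's \cite{rou}. For descent of generators along proper covers see \cite{la,lo}.

\medskip\noindent
\emph{Conventions}. The field $\kk$ is algebraically closed, of any characteristic. We use the notation $\langle G\rangle_N$ of \cite{rou}. Thus $\rdim\mathcal T<N$ means that $\mathcal T=\langle G\rangle_N$ for some $G$, and an extension of objects of $\langle G\rangle_N$ and $\langle G\rangle_{N'}$ lies in $\langle G\rangle_{N+N'}$. An \emph{alteration} is a surjective, generically finite morphism of integral projective varieties.

\section{Local description of algebras with nilpotent diagonal}\label{S:local}

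Let $V$ be a valuation ring, of any rank, with algebraically closed fraction field. Its value group is divisible. For a value $\gamma\ge0$, we write $t^\gamma$ for some element of that value.

In this section all $V$--algebras are commutative, and finitely presented and torsion as modules. Such an algebra $B$ is isomorphic, as a module, to $\bigoplus_iV/(t^{\gamma_i})$. Put $a(B)=\max\gamma_i$, with $a(0)=0$. Then $t^{a(B)}$ generates the annihilator of $B$, and
$$
a(B'\otimes_VB'')=\min\bigl(a(B'),a(B'')\bigr).
$$
The element $1$ has the same annihilator as $B$, so one of its components is a unit in a summand $V/(t^{a(B)})$. Hence there is a $V$--linear map
$$
\lambda_B\colon B\longrightarrow V/(t^{a(B)})\quad\text{with}\quad\lambda_B(1)=1 .
$$
We say that $B$ has \emph{diagonal of order $n$} if the kernel $J$ of $B\otimes_VB\to B$ satisfies $J^n=0$.

\begin{theorem}\label{T:local}
If $B$ has diagonal of order $n$, then it has generators $z_1,\dots,z_p$ as a $V$--algebra such that $(z_1,\dots,z_p)^{22n}=0$.
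\end{theorem}

The exponent depends neither on $p$ nor on the size of $B$. For the proof we may assume $B\ne0$. Write $a=a(B)$ and $\lambda=\lambda_B$.

\begin{lemma}\label{L:transfer}
Let $\idb\subset B$ be an ideal, and let $B'$ be a quotient of $B$ in which $\idb^L$ vanishes. Then $\idb^{L+n}\subseteq t^{a(B')}B$.
\end{lemma}

\begin{proof}
In $B\otimes_VB'$, the ideal generated by $\idb\otimes1$ is contained in the one generated by $J$ and $1\otimes\idb$. So $\idb^{L+n}\otimes1=0$. Now apply $\mathrm{id}\otimes\lambda_{B'}$.
\end{proof}

\begin{lemma}\label{L:centre}
For every $y\in B$ there is $c\in V$ with $(y-c)^{8n}\in t^{a/2}B$.
\end{lemma}

\begin{proof}
Applying $\mathrm{id}\otimes\lambda$ to $(y\otimes1-1\otimes y)^n=0$ gives a monic equation of degree $n$ for $y$. Write it as $\prod_{i=1}^n(y-c_i)=0$ with $c_i\in V$. Put $\epsilon=a/(6n)$, and call $i$ and $j$ equivalent if $t^\epsilon$ divides $c_i-c_j$. For a union $I$ of equivalence classes put
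$$
f_I(T)=\prod_{i\in I}(T-c_i),\qquad B_I=B/(f_I(y)),\qquad a_I=a(B_I).
$$
Since $t^{a_I}\in f_I(y)B$, we have $a_{I\cup I'}\le a_I+a_{I'}$ for disjoint $I,I'$. In particular $a\le a_I+a_{I^c}$, where $I^c$ is the complement. We claim that
\begin{equation}\label{E:separate}
\min(a_I,a_{I^c})<a/3 .
\end{equation}

This is clear if $I$ or $I^c$ is empty. Otherwise, let $b_1,b_2,\dots$ be the roots of $f_I$ and $b'_1,b'_2,\dots$ those of $f_{I^c}$. The ring $C=V[T,T']/(f_I(T),f_{I^c}(T'))$ has the basis
$$
v_{ij}=(T-b_1)\cdots(T-b_i)\,(T'-b'_1)\cdots(T'-b'_j),\qquad 0\le i<|I|,\quad 0\le j<|I^c| .
$$
In this basis
$$
(T-T')v_{ij}=(b_{i+1}-b'_{j+1})v_{ij}+v_{i+1,j}-v_{i,j+1}.
$$
So $T-T'$ acts as $S+U$, where $S$ is diagonal with entries dividing $t^\epsilon$, and $U$ raises $i+j$ by one. Over the fraction field we have $(S+U)^{-1}=\sum_k(-S^{-1}U)^kS^{-1}$. Hence $(S+U)^{-n}$ is a signed sum of words with $k\le n-2$ letters $U$ and $n+k$ letters $S^{-1}$. It follows that $t^{(2n-2)\epsilon}\in(T-T')^nC$. The ring $C$ maps to $B_I\otimes_VB_{I^c}$, and $(T-T')^n$ maps to zero. This proves (\ref{E:separate}).

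Take a minimal $I$ with $a_I\ge a/3$. By (\ref{E:separate}) we have $a_{I^c}<a/3$, so $a_I>2a/3$. Subadditivity and minimality now force $I$ to be a single class. Let $c$ be a root of $f_I$. In $B_I$ the ideal $\mathfrak c=(y-c,t^\epsilon)$ satisfies $\mathfrak c^{|I|}=t^\epsilon\mathfrak c^{|I|-1}$. Therefore $\mathfrak c^{7n}\subseteq t^{6n\epsilon}B_I=0$, and Lemma \ref{L:transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
By Lemma \ref{L:centre} we can choose algebra generators $z_1,\dots,z_p$ with $z_i^{8n}\in t^{a/2}B$. For $\alpha\in\mathbb N^p$, let $w(\alpha)\in[0,a]$ be the value of $\lambda(z^\alpha)$, where zero is given the value $a$.

These values have an \emph{exchange property}. If $w(\alpha)+w(\gamma)<a$, $\alpha'\le\alpha$ and $|\alpha'|=n$, then
\begin{equation}\label{E:exchange}
w(\alpha-\kappa)+w(\gamma+\kappa)\le w(\alpha)+w(\gamma)\quad\text{for some }0\ne\kappa\le\alpha' .
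\end{equation}
Indeed, apply $\lambda\otimes\lambda$ to the identity $(z^{\alpha-\alpha'}\otimes z^\gamma)(z\otimes1-1\otimes z)^{\alpha'}=0$. This expresses the non--zero element $\lambda(z^\alpha)\lambda(z^\gamma)$ as an integral linear combination of the products $\lambda(z^{\alpha-\kappa})\lambda(z^{\gamma+\kappa})$ with $\kappa\neq0$.

We claim that $w(\alpha)\ge a/2$ whenever $|\alpha|\ge10n$. Suppose this fails for a multi--index of degree $L\ge10n$. Consider the lower Newton polygon of the points $(|\alpha|,w(\alpha))$ with $|\alpha|\le L$. Let $g$ be the affine function defining its edge over $[n,n+1]$. The polygon starts at $(0,0)$ and $w\ge0$, so $g$ is non--decreasing. Consequently $g<a/2$ on $[0,L]$. Put
$$
\Sigma=\bigl\{\alpha\ \big|\ |\alpha|\le L,\ w(\alpha)=g(|\alpha|)\bigr\}.
$$
This set contains an element $\gamma_0$ of degree at most $n$ and an element of degree greater than $n$. If $\alpha,\gamma\in\Sigma$ and $|\gamma|\le L-n$, then (\ref{E:exchange}) forces $\gamma+\kappa\in\Sigma$, since $g$ is affine and bounds $w$ from below.

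Call $\Theta\subseteq\{1,\dots,p\}$ \emph{rich} if $\sum_{i\in\Theta}\alpha_i\ge n$ for some $\alpha\in\Sigma$. The whole set is rich. Given a rich $\Theta$ and such an $\alpha$, choose $\alpha'\le\alpha$ of degree $n$ supported in $\Theta$. Start from $\gamma_0$ and apply the exchange repeatedly, always with the same $\alpha$ and $\alpha'$, until the degree exceeds $L-n$. We obtain $\gamma\in\Sigma$ with
$$
\sum_{i\in\Theta}\gamma_i>L-2n\ge8n .
$$
So whenever a rich set is split in two, one of the parts is rich. Hence some singleton $\{i\}$ is rich, and there is $\gamma\in\Sigma$ with $\gamma_i>8n$. But then $z^\gamma\in t^{a/2}B$, contrary to $w(\gamma)<a/2$. The claim follows.

Let $\idb=(z_1,\dots,z_p)$. As a $V$--module, $\idb^{10n}$ is spanned by the monomials of degree at least $10n$. So $\lambda(\idb^{10n})\subseteq(t^{a/2})$. Since $\lambda(1)=1$, this gives $a(B/\idb^{10n})\ge a/2$. By Lemma \ref{L:transfer} we get $\idb^{11n}\subseteq t^{a/2}B$, and hence $\idb^{22n}=0$.
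\end{proof}

\section{A non--commutative resolution of a thickened divisor}\label{S:tiled}

Call a coherent sheaf on an integral scheme \emph{elementary} if it is locally isomorphic to $\bigoplus_j\kO/(g_j)$ with $g_1\mid g_2\mid\cdots$, where $g_j=0$ is allowed.

\begin{lemma}\label{L:elementary}
The following statements hold.
\begin{itemize}
\item The pull--back of an elementary sheaf along a dominant morphism of integral schemes is elementary, and its higher derived pull--backs vanish.
\item Any coherent sheaf on an integral variety becomes elementary after pull--back to a suitable blow--up.
\end{itemize}
\end{lemma}

\begin{proof}
The first part is clear. For the second, blow up the product of the non--zero Fitting ideals. The ideals of minors of a local presentation matrix become principal, so locally one entry divides all the others. Clear its row and column. The ideals of minors of the remaining matrix are again principal, and we continue by induction.
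\end{proof}

In the rest of this section we fix the following data.
\begin{itemize}
\item A smooth projective variety $Y$ of dimension $r\geq1$.
\item A divisor $D=D_0+\dots+D_{N-1}$, where the $D_i$ are smooth prime divisors, not necessarily distinct.
\item A coherent commutative $\kO_Y$--algebra $\kB$ and an ideal $\ida$ such that $\ida^m=0$, $\kB/\ida=\kO_D$ as $\kO_Y$--algebras, and all the $\kO_Y$--modules $\ida^s/\ida^{s+1}$ are elementary.
\end{itemize}

Let $t_i$ be a local equation of $D_i$, and put $t_{i+N}=t_i$. Note that $f=t_0\cdots t_{N-1}$ lies in $\ida$. For $i\le j$ put $\ida_{ij}=\kB$. For $i-j=sN+\rho$ with $s\ge0$ and $0\le\rho<N$ put
$$
\ida_{ij}=\ida^{s+1}+t_j\cdots t_{j+\rho-1}\,\ida^s=\ida^{s+1}+t_{i-\rho}\cdots t_{i-1}\,\ida^s .
$$
These ideals are globally defined. They decrease when $i$ increases or $j$ decreases. Moreover,
\begin{equation}\label{E:mult}
\ida_{ki}\,\ida_{ij}\subseteq\ida_{kj}.
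\end{equation}
By monotonicity it suffices to check this for $j\le i\le k$. Write the left side as $\ida^{s+s'}(\ida,g)(\ida,g')$, where $g$ and $g'$ are the products of $\rho$ and $\rho'$ equations from the definition. If $\rho+\rho'<N$, it lies in $\ida^{s+s'}(\ida,gg')=\ida_{kj}$. Otherwise $gg'=fg''$, where $g''$ divides both $g$ and $g'$, and it lies in $\ida^{s+s'+1}(\ida,g'')=\ida_{kj}$.

\begin{definition}
Put $L=mN$. Let $\Lambda$ be the quotient of the sheaf of matrix algebras $(\ida_{ij})_{0\le i,j\le L}$ by the ideal generated by the last diagonal idempotent.
\end{definition}

The $(i,j)$ entry of $\Lambda$ is $\ida_{ij}/\ida_{Lj}$. In particular, the $(0,0)$ entry is $\kB$. A left $\Lambda$--module is a sequence of $\kB$--modules $E_0,\dots,E_L$ with $E_L=0$, together with associative multiplications $\ida_{ij}\otimes E_j\to E_i$.

\begin{theorem}\label{T:gldim}
For every closed point $y\in Y$ we have $\mathrm{gl.dim}(\Lambda_y)\le3m+r-2$. In particular, the bound does not depend on $N$.
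\end{theorem}

\begin{proof}
We work over $O=\kO_{Y,y}$. The ring $O_k=O/(t_k)=\kB/\ida_{k+1,k}$ is zero or regular of dimension $r-1$. For an $O_k$--module $M$ and $0\le k<L$, let $\Delta_k(M)$ be the $\Lambda$--module with $M$ in positions $0,\dots,k$ and zero in the others. The functor $\Delta_k$ is exact. Putting $p_k=\pd\Delta_k(O_k)$, we get
\begin{equation}\label{E:pd}
\pd\Delta_k(M)\le p_k+\pd_{O_k}M .
\end{equation}

For a $\Lambda$--module $E$, let $\sigma_kE$ be the $\Lambda$--module with $i$-th term $E_{\max(i,k)}$. There are natural maps
$$
0=\sigma_LE\longrightarrow\dots\longrightarrow\sigma_1E\longrightarrow\sigma_0E=E .
$$
The kernel and cokernel of the map $E_{k+1}\to E_k$ given by $1\in\ida_{k,k+1}$ are killed by $\ida_{k+1,k}$. Applying $\Delta_k$ to them gives the kernel and cokernel of $\sigma_{k+1}E\to\sigma_kE$. By (\ref{E:pd}), the cone of this map has projective dimension at most $p_k+r$. So it suffices to show that $p_j\le3m-2$ for all $j$.

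Let $P_j$ be the $j$-th column of $\Lambda$. The modules $\sigma_kP_j$ form a filtration of $P_j$ with quotients $\Delta_k(G_{kj})$, where $G_{kj}=\ida_{kj}/\ida_{k+1,j}$. We have $G_{kj}=0$ for $k<j$. For $k-j=sN+\rho$ we have
$$
G_{kj}=gM/t_kgM,\qquad\text{where }M=\ida^s/\ida^{s+1}\text{ and }g=t_j\cdots t_{j+\rho-1}.
$$
Since $M$ is elementary and $O$ is factorial, $gM$ is a direct sum of quotients of $O$ by principal ideals. Hence $G_{kj}$ is a direct sum of quotients of $O_k$ by principal ideals, and $\pd_{O_k}G_{kj}\le1$. If $j\le k<j+N$, then $M=O/(f)$, so $G_{kj}$ is free over $O_k$ with basis $t_j\cdots t_{k-1}$.

Now consider the complex $C=\bigl[P_{j+1}\xrightarrow{\,t_j\,}P_j\bigr]$ in degrees $-1$ and $0$. It is filtered by the $\sigma_kC$, with quotients $\Delta_k\bigl[G_{k,j+1}\to G_{kj}\bigr]$.
\begin{itemize}
\item The top quotient, for $k=j$, is $\Delta_j(O_j)$.
\item For $j<k<j+N$ the quotient is acyclic, since the differential sends basis to basis.
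\item For $k\ge j+N$ the quotient has projective dimension at most $p_k+2$.
\end{itemize}
The triangle $\sigma_{j+1}C\to C\to\Delta_j(O_j)\to\sigma_{j+1}C[1]$ therefore gives
$$
p_j\le\max\bigl(\{1\}\cup\{p_k+3\mid j+N\le k<L\}\bigr).
$$
As $L=mN$, descending induction yields $p_j\le1+3(m-1)$.
\end{proof}

\begin{corollary}\label{C:thick}
There is $G\in D^b(\Coh(\kB))$ such that every coherent $\kB$--module belongs to $\langle G\rangle_{3(m+r)}$.
\end{corollary}

\begin{proof}
Put $g=3m+r-2$, and regard $\Lambda$ as a module over $\Lambda^e=\Lambda\boxtimes\Lambda^{\mathrm{op}}$ on $Y\times Y$. Since $\kk$ is algebraically closed, the simple right $\Lambda^e$--modules at closed points have the form $S\otimes_\kk S'$, with $S$ a simple right and $S'$ a simple left $\Lambda$--module. We have $\Tor_i^{\Lambda^e}(S\otimes S',\Lambda)\cong\Tor_i^\Lambda(S,S')$. So $\Lambda$ has local projective dimension at most $g$ over $\Lambda^e$. Consequently $\Ext^i_{\Lambda^e}(\Lambda,-)$ vanishes on coherent modules for $i>g+2r$.

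Resolve $\Lambda$ by finite sums of modules $(\Lambda\otimes\kL)\boxtimes(\Lambda\otimes\kL)$ with $\kL$ a line bundle. Let $P$ be the complex formed by the first $g+2r+1$ terms. The cone of $P\to\Lambda$ is a sheaf shifted by $g+2r+1$, so $\Lambda$ is a direct summand of $P$ in the derived category. As an integral kernel, $(\Lambda\otimes\kL)\boxtimes(\Lambda\otimes\kL)$ sends a coherent $\Lambda$--module $E$ to $(\Lambda\otimes\kL)\otimes_\kk R\Gamma(Y,E\otimes\kL)$. Hence $E\in\langle G'\rangle_{g+2r+1}$, where $G'$ is the sum of the finitely many $\Lambda\otimes\kL$ occurring in $P$.

Finally, the functor $E\mapsto E_0$ is exact and sends $P_0\otimes_\kB M$ to $M$, where $P_0$ is the zeroth column of $\Lambda$. We take $G=G'_0$.
\end{proof}

\section{Projections with nilpotent diagonal}\label{S:projection}

\begin{definition}
A projective scheme $X$ has \emph{type $(d,e)$} if $\dim X\le d$ and, for every closed point $x$, there are $d$ elements of $\idm_x$ generating an ideal of colength at most $e$ in $\kO_{X,x}$.
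\end{definition}

A Cohen--Macaulay scheme of dimension at most $d$ with multiplicities at most $e$ has type $(d,e)$: take a minimal reduction of $\idm_x$.

We use the theorem of Eakin and Sathaye \cite{es}. \emph{Let $J$ be an ideal of a Noetherian local ring with infinite residue field. If $J^n$ is generated by fewer than $\binom{n+c}{c}$ elements, then $J^n=(x_1,\dots,x_c)J^{n-1}$ for some $x_1,\dots,x_c\in J$.} By Nakayama's lemma, this equality is an open condition on the classes of the $x_i$ in $J/\idm J$.

\begin{proposition}\label{P:projection}
Let $X$ have type $(d,e)$, let $n$ and $h$ be as in \emph{(\ref{E:beta})}, and put $r=h-1$. There is a finite morphism $q\colon X\to\PP^r$ with the following property. For every valuation ring $V\supset\kk$ of the algebraic closure of $\kk(\PP^r)$, the coordinate ring $B_V$ of $X\times_{\PP^r}\Spec V$ has diagonal of order $n$.
\end{proposition}

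\begin{proof}
Embed $X$ by the $e$-th power of a very ample line bundle. Then linear forms realize all elements of $\kO_{X,x}/\idm_x^{e+1}$, at every closed point $x$.

\smallskip\noindent
\emph{Step 1}. A general tuple $(l_0,\dots,l_d)$ of linear forms defines a finite morphism $X\to\PP^d$. Its fibre through a given closed point $x$ has length at most $e$ at $x$. Indeed, whether an ideal has colength at most $e$ can be tested modulo $\idm_x^{e+1}$. So the condition on the tuple is open, and it is non--empty by the definition of type.

For a fixed finite morphism, the points at which the fibre has length at most $e$ form an open set. This is because the length at $x$ is the fibre dimension of the sheaf of relative principal parts of sufficiently high order. We now choose such morphisms one after another, each time prescribing one point on each irreducible component of the set not yet covered. The dimension of that set drops at each step. We obtain finite morphisms $q_0,\dots,q_d\colon X\to\PP^d$ and an open cover $X=U_0\cup\dots\cup U_d$ such that the fibres of $q_i$ have length at most $e$ at each closed point of $U_i$.

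\smallskip\noindent
\emph{Step 2}. Fix $i$ and form fibre products using $q_i$. For a blow--up $Y_i\to\PP^d$, let $\kW$ be the coherent $\kO_{Y_i}$--algebra of functions on $X\times_{\PP^d}X\times_{\PP^d}Y_i$. Let $J\subset\kW$ be the ideal of the diagonal. By Lemma \ref{L:elementary} we can choose $Y_i$ so that $\kW/J^n$ is elementary. The scheme $X_i=U_i\times_{\PP^d}Y_i$ has dimension at most $d$.

Let $z=(x,y)$ be a closed point of $X_i$. We claim that $J^n$ is generated by at most $e^2$ elements at the point $(z,z)$. Choose a complete discrete valuation ring $W$ and a dominant morphism $\Spec W\to Y_i$ centred at $y$. By Lemma \ref{L:elementary}, the map $J^n\otimes W\to\kW\otimes W$ is injective. The ring $\kW\otimes W$ is a product of local rings, and the factor belonging to $(z,z)$ is generated by at most $e^2$ elements as a $W$--module. The same is then true for its submodules, in particular for the corresponding factor of $J^n\otimes W$. Reducing to the residue field and using Nakayama's lemma, we get the claim.

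Let $l$ be one of the forms defining $q_i$ that does not vanish at $x$. Near $(z,z)$, the ideal $J$ is generated by the elements
$$
\delta(u)=\frac ul\otimes1-1\otimes\frac ul ,
$$
where $u$ runs through the linear forms. Another choice of $l$ multiplies them by a unit. Since $e^2<2^n\le\binom{2n}{n}$, the Eakin--Sathaye theorem shows that
\begin{equation}\label{E:ES}
J^n\subseteq\bigl(\delta(u_1),\dots,\delta(u_n)\bigr)\quad\text{at }(z,z)
\end{equation}
for a general tuple $(u_1,\dots,u_n)$. For a fixed tuple, (\ref{E:ES}) is an open condition on $z$. We argue by dimension on $X_0\sqcup\dots\sqcup X_d$, as in Step 1. This gives $d+1$ tuples such that, at every point of every $X_i$, one of them satisfies (\ref{E:ES}).

\smallskip\noindent
\emph{Step 3}. Add $2d+2$ general linear forms. They separate the closed points of $X$, because the secant variety has dimension at most $2d+1$. Altogether we have chosen
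$$
(d+1)^2+(d+1)n+2(d+1)=h
$$
forms. They need not be independent, and they define a finite radicial morphism $q\colon X\to\PP^r$.

Let $V$ be as in the statement, with $B_V\ne0$. Since $q$ is finite and radicial, both $B_V$ and $B_V\otimes_VB_V$ are local. So $\Spec B_V$ maps into some $U_i$. The coordinate projection $\PP^r\dashrightarrow\PP^d$ inducing $q_i$ is dominant and is defined along $q(X)$. It gives a dominant morphism $\Spec V\to\PP^d$, which lifts to $Y_i$. Thus we obtain a morphism
$$
\Spec(B_V\otimes_VB_V)\longrightarrow X_i\times_{Y_i}X_i
$$
sending the closed point to a point of the diagonal. The ideal $J$ pulls back to the kernel of $B_V\otimes_VB_V\to B_V$. If $u$ is one of the forms defining $q$, then $u/l$ comes from $V$, so $\delta(u)$ pulls back to zero. The assertion follows from (\ref{E:ES}).
\end{proof}

\section{Rouquier dimension in the projective setting}\label{S:global}

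Let $X\neq\emptyset$ have type $(d,e)$, and let $q\colon X\to\PP^r$ be as in Proposition \ref{P:projection}. For an alteration $\pi\colon Y\to\PP^r$, put $\kB=\pi^*q_*\kO_X$. This is the algebra of functions on $Z=X\times_{\PP^r}Y$. It is a torsion sheaf, since $r>d$.

\begin{proposition}\label{P:alteration}
For a suitable alteration there are $D$ and $\ida\subset\kB$ satisfying the assumptions of Section \ref{S:tiled} with $m=66n$.
\end{proposition}

\begin{proof}
Put $\mu=22n$. We first arrange that, locally on $Y$, there is an ideal $\idb\subset\kB$ with
\begin{equation}\label{E:localideal}
\kB=\kO_Y\cdot1+\idb\quad\text{and}\quad\idb^\mu=0 .
\end{equation}
Each valuation ring $V$ in Proposition \ref{P:projection} is the filtered union of the local rings at its centres on alterations of $\PP^r$. By Theorem \ref{T:local}, the algebra $B_V$ has a finitely generated ideal as in (\ref{E:localideal}). This ideal, with both properties, descends to a neighbourhood of the centre of $V$ on some alteration. The space of all $V$ is quasi--compact \cite[Chapter VI, \S17]{zs}, so finitely many such neighbourhoods suffice. Take $Y$ dominating the corresponding alterations. The preimages of the neighbourhoods cover $Y$, since each point of $Y$ is the centre of some $V$. Property (\ref{E:localideal}) survives all further alterations.

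Next we make $\kB$ elementary. Its annihilator is then $\kO_Y(-A)$ for an effective Cartier divisor $A$, and it is compatible with further alterations. Adjoin $2\mu$-th roots of finitely many local equations of $A$ and normalize. Now $Y$ is normal and $A=2\mu D$ with $D$ an effective Cartier divisor. Let $f$ be a local equation of $D$. By normality,
\begin{equation}\label{E:normal}
\text{if $c\in\kO_Y$ and $c^{2\mu}$ vanishes in $\kB$, then $f$ divides $c$.}
\end{equation}

Put $\ida=\idb+f\kB$. This does not depend on $\idb$. Indeed, let $\idb'$ be another ideal satisfying (\ref{E:localideal}), and write $z\in\idb'$ as $c+z'$ with $c\in\kO_Y$ and $z'\in\idb$. Then $c^{2\mu}=(z-z')^{2\mu}=0$ in $\kB$, so $z\in\ida$ by (\ref{E:normal}). Hence $\ida$ is globally defined. We have $\ida^{3\mu}\subseteq\idb^\mu+f^{2\mu}\kB=0$. Moreover, $\ida=\idb+f\kO_Y$, so (\ref{E:normal}) shows that the surjection $\kO_Y\to\kB/\ida$ has kernel $(f)$. Thus $\ida^{66n}=0$ and $\kB/\ida=\kO_D$. Both properties are preserved when we pull back $\kB$ and extend $\ida$.

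Now make all the sheaves $\kB/\ida^s$ elementary. By Lemma \ref{L:elementary}, the formation of $\ida^s/\ida^{s+1}$ then commutes with further alterations, so we can make these sheaves elementary as well. Finally, by de Jong's theorem \cite[Theorem 4.1]{dj}, there is an alteration by a smooth projective variety on which the preimage of $D$ is supported on a strict normal crossings divisor. Its components are smooth.
\end{proof}

\begin{lemma}\label{L:split}
For any alteration $\pi\colon Y\to\PP^r$, the morphism $\kO_{\PP^r}\to R\pi_*\kO_Y$ splits.
\end{lemma}

\begin{proof}
By Bhatt \cite[Theorem 1.2]{bh}, the morphism $S\to R\Gamma(T,\kO_T)$ splits in $D(S)$ whenever $S$ is a regular ring and $T\to\Spec S$ is proper and surjective. Apply this to the map from the total space of $\pi^*\kO(-1)$ to $\mathbb A^{r+1}$, and take cohomology over the complement of the origin. We find that $H^r(\PP^r,\kO(j))\to H^r(Y,\pi^*\kO(j))$ is injective for all $j$. For $j=-r-1$, Serre duality turns this into the surjectivity of $\Hom(R\pi_*\kO_Y,\kO)\to\Hom(\kO,\kO)$.
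\end{proof}

\begin{theorem}\label{T:main}
If $X$ is a projective scheme of type $(d,e)$, then
$$
\rdim D^b(\Coh(X))<\beta(d,e).
$$
This applies to every projective Cohen--Macaulay scheme of dimension $d$ with multiplicities at most $e$.
\end{theorem}

\begin{proof}
Take $Y$ as in Proposition \ref{P:alteration}, and let $p\colon X\times Y\to X$ be the projection. Let $K$ be the derived pull--back to $X\times Y$ of the structure sheaf of the graph of $\pi$ in $\PP^r\times Y$. Locally, $K$ is the Koszul complex of $r$ functions defining $Z$. By base change, $Rp_*K\cong Lq^*R\pi_*\kO_Y$. By Lemma \ref{L:split}, this complex has $\kO_X$ as a direct summand.

Let $M$ be a coherent sheaf on $X$. By the projection formula, $M$ is a direct summand of $Rp_*(p^*M\otimes^LK)$. The complex $p^*M\otimes^LK$ has at most $r+1$ non--zero cohomology sheaves, and each is a coherent $\kO_Z$--module. With $G\in D^b(\Coh(Z))$ as in Corollary \ref{C:thick}, we conclude that
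$$
M\in\langle Rp_*G\rangle_{3(r+1)(66n+r)}.
$$
Finally, a bounded complex is an extension of two complexes with zero differential, namely its subcomplex of cycles and the quotient by it. So $D^b(\Coh(X))=\langle Rp_*G\rangle_{6(r+1)(66n+r)}$. Since $r+1=h$, the index is at most $\beta(d,e)$.
\end{proof}

\begin{corollary}\label{C:curves}
Let $X$ be a reduced quasi--projective curve with multiplicities at most $e$. Then
$$
\rdim D^b(\Coh(X))<\beta(1,e)=48(n+4)(17n+2),\qquad n=\lfloor2\log_2e\rfloor+1 .
$$
One can take $e=1+\max_x\delta_x$, where $\delta_x$ is the $\delta$--invariant. If $X$ is integral and projective of arithmetic genus $g$, one can take $e=g+1$.
\end{corollary}

\begin{proof}
Complete $X$ to a projective curve by adding smooth points. Restriction to $X$ is essentially surjective on bounded derived categories, so Theorem \ref{T:main} applies. Let $O$ be a local ring of $X$ of multiplicity $e_x$, with normalization $\widetilde O$. Then $\widetilde O/(O+\idm\widetilde O)$ has dimension $e_x-1$, so $e_x\le\delta_x+1$. In the last case $\delta_x\le g$.
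\end{proof}

\section{A sheaf of orders as a resolution of small dimension}\label{S:order}

Let $X$ be a singular reduced projective curve with multiplicities at most $e$. Let $\kO$ be its structure sheaf, $\widetilde\kO$ the direct image of $\kO_{\widetilde X}$, and $\kI$ the ideal of the reduced singular locus. Put
$$
\kG^j=\kI^{\max(j,0)}\widetilde\kO,\qquad\kF^j=\kO\cap\kG^j\qquad(j\in\mathbb Z),
$$
and fix $s\ge1$ with $\kG^s\subseteq\kO$. Both filtrations are multiplicative. Hence
$$
\kA=\bigl(\kF^{i-j}+\kG^{s-j}\bigr)_{0\le i,j\le s}
$$
is a sheaf of orders in the matrix algebra over the rational functions on $X$. Let $\varepsilon_0,\dots,\varepsilon_s$ be its diagonal idempotents. Put $\bbX=(X,\kA)$, $\kJ=\kA\varepsilon_s\kA$ and $Q=\Gamma(X,\kA/\kJ)$.

\begin{theorem}\label{T:resolution}
The non--commutative curve $\bbX$ has the following properties.
\begin{itemize}
\item The algebra $Q$ is finite dimensional and quasi--hereditary, and $\Coh(\bbX)$ has finite global dimension.
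\item There are a fully faithful functor $\Perf(X)\to D^b(\Coh(\bbX))$ and a Verdier localization $D^b(\Coh(\bbX))\to D^b(\Coh(X))$. The first is left adjoint to the second on perfect complexes, and their composition is the inclusion.
\item The category $D^b(\Coh(\bbX))$ is a recollement of $D^b(Q\md)$ and $D^b(\Coh(\widetilde X))$.
\item We have $\rdim D^b(Q\md)<\beta(2,e)$ and $\rdim D^b(\Coh(\bbX))\le\beta(2,e)+1$.
\end{itemize}
\end{theorem}

\begin{proof}
The first three parts follow the pattern of \cite{bdg}. We have $\varepsilon_0\kA\varepsilon_0=\kO$ and $\varepsilon_s\kA\varepsilon_s=\widetilde\kO$. The second part is the usual statement about the functors $\kA\varepsilon_0\otimes^L_\kO-$ and $E\mapsto\varepsilon_0E$ attached to an idempotent; see \cite[Section 4]{minors}.

The $(i,j)$ entry of $\kJ$ is the invertible $\widetilde\kO$--module $\kG^{s-j}$. So $\kJ\cong\kA\varepsilon_s\otimes_{\widetilde\kO}\varepsilon_s\kA$ is locally projective on both sides, and $\kA\varepsilon_s$ is free over $\widetilde\kO$. In this situation the idempotent $\varepsilon_s$ yields the stated recollement, and $\kA$ has finite global dimension as soon as $Q$ has; see \cite{cps} and \cite[Section 4]{minors}.

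Next, $\kA/\kJ=(\kF^{i-j}/\kF^{s-j})_{0\le i,j<s}$. Its last diagonal entry is the semi--simple ring $\kO/\kI$. The ideal generated by $\varepsilon_{s-1}$ has all rows equal to the last row of $\kA/\kJ$, so it is a heredity ideal. The quotient by it has the same shape, with $s-1$ in place of $s$. By induction, $Q$ is quasi--hereditary.

\smallskip
It remains to prove the estimates. The second follows from the first, the recollement, and Orlov's theorem $\rdim D^b(\Coh(\widetilde X))=1$ \cite{or}. The algebra $Q$ is a product over the singular points, so we may consider one of them. Let $(O,\idm)$ be its local ring and $F^j$ the stalk of $\kF^j$. Choose $t\in\idm$ with $\idm\widetilde O=t\widetilde O$. Then $\dim_\kk\widetilde O/t\widetilde O\le e$. Consider the extended Rees algebra
$$
S=\bigoplus_{j\in\mathbb Z}F^j\tau^j,\qquad u=\tau^{-1},\quad w=t\tau .
$$
The ring $S/(u)$ embeds into $\bigoplus_{j\ge0}t^j\widetilde O/t^{j+1}\widetilde O$, which is a free $\kk[w]$--module of rank at most $e$. So $\dim_\kk S/(u,w)\le e$. Hence $R=S/(u^{2s},w^{2s})$ is a finite dimensional local algebra, and $\Spec R$ has type $(2,e)$. By Theorem \ref{T:main}, it suffices to construct an exact functor $D^b(R\md)\to D^b(Q\md)$ that is essentially surjective up to direct summands.

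Let $Q^+=(F^{i-j})_{0\le i,j\le s}$, so that $Q=Q^+/Q^+\varepsilon_sQ^+$. There is an exact sequence of right modules
$$
0\longrightarrow(\varepsilon_sQ^+)^{\oplus(s+1)}\longrightarrow Q^+\longrightarrow Q\longrightarrow0 .
$$
Thus $Q\otimes^L_{Q^+}-$ preserves bounded complexes with finite dimensional cohomology, and it is the identity on complexes of $Q$--modules. For an $R$--module $M$, the column $M^{\oplus(s+1)}$ is a $Q^+$--module, with the entry $F^{i-j}$ acting through $F^{i-j}\tau^{i-j}$. The required functor is
$$
M\longmapsto Q\otimes^L_{Q^+}M^{\oplus(s+1)}.
$$

To see this, let $E=(E_0,\dots,E_{s-1})$ be a $Q$--module. Put $E_i=0$ for $i\ge s$ and $E_i=E_0$ for $i<0$. Then $\bigoplus_{i\in\mathbb Z}E_i$ is a graded $S$--module. Let $M(E)$ be its quotient by the submodule generated in degree $-s$. This submodule contains all degrees $\le-s$. It vanishes in degrees $\ge0$, because $F^s$ acts by zero from $E_0$ to every $E_i$. So $M(E)$ is a finite dimensional $R$--module, and $M(E)_i=E_i$ for $0\le i\le s$. As a $Q^+$--module,
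$$
M(E)^{\oplus(s+1)}=\bigoplus_{j\in\mathbb Z}\bigl(M(E)_{i+j}\bigr)_{0\le i\le s},
$$
and the summand with $j=0$ is $E$. The construction is additive and natural in $E$, so it applies termwise to bounded complexes. This completes the proof.
\end{proof}

\begin{remark}
If $X$ is rational, the tilting construction of \cite[Theorem 7.4]{bdg} applies to $\bbX$. It uses only the recollement, the local projectivity of $\kJ$ and the quasi--heredity of $Q$. So the finite dimensional quasi--hereditary algebra resolving $X$ can be chosen with derived category of dimension $O(\log^2e)$.

We do not claim that $\bbX$ is weakly crepant when $X$ is Gorenstein, as K\"onig's resolution is. Nor do we claim a polylogarithmic bound on the global dimension of $\kA$.
\end{remark}

\section{Estimates for unions of lines}\label{S:examples}

Let $\varrho(e)$ be the largest Rouquier dimension of $D^b(\Coh(X))$, where $X$ runs through the reduced projective curves with multiplicities at most $e$.

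\begin{proposition}
We have $\lfloor\log_2e\rfloor-1\le\varrho(e)<\beta(1,e)$.
\end{proposition}

\begin{proof}
The upper bound is Corollary \ref{C:curves}. The lower bound comes from a theorem of Bergh, Iyengar, Krause and Oppermann \cite{biko}: the singularity category of a complete local complete intersection of codimension $c$ has dimension at least $c-1$.

Put $c=\lfloor\log_2e\rfloor$; we may assume $c\geq1$. Let $X\subset\PP^{c+1}$ be given by $x_i(x_i-x_0)=0$ for $1\le i\le c$. This is a reduced union of $2^c$ lines through one point. The completed local ring $\widehat O$ at that point is a complete intersection of codimension $c$ and multiplicity $2^c\le e$. The singularity is isolated, so every object of the singularity category of $\widehat O$ is a direct summand of a complex with finite length cohomology. Such complexes come from $D^b(\Coh(X))$. Hence $\rdim D^b(\Coh(X))\ge c-1$.
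\end{proof}

The same lower bound holds for every categorical resolution of this curve that has $D^b(\Coh(X))$ as a Verdier quotient.

\begin{example}
Take $s\ge2$ lines through the origin in a plane, and $s$ further lines through the origin in independent new directions. Let $X$ be the projective closure of their union. Its singular point has multiplicity $2s$ and embedding dimension $s+2$.

The overrings $O=O_1\subset\dots\subset O_{\ell+1}=\widetilde O$ defining the level in \cite{bdg} satisfy $\idm O_{k+1}\subseteq O_k$. Hence $\idm^\ell\widetilde O\subseteq O$. In degree $\ell$, this means that binary forms of degree $\ell$ take arbitrary values on the $s$ coplanar lines, so $\ell\ge s-1$. Thus the level, the embedding dimension and the multiplicity all grow at least linearly in $s$, whereas $\rdim D^b(\Coh(X))=O(\log^2s)$.
\end{example}

\begin{remark}
The estimates in Theorems \ref{T:local} and \ref{T:gldim} are linear. The second logarithm enters only through the $r+1$ Koszul cohomology sheaves in the proof of Theorem \ref{T:main}. Whether $\varrho(e)=O(\log e)$ is left open.
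\end{remark}

\begin{thebibliography}{99}

\bibitem{au} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem{bc} S.~Bai and L.~C\^ot\'e, \emph{On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov}, Compos. Math. \textbf{159} (2023).

\bibitem{biko} P.~A.~Bergh, S.~B.~Iyengar, H.~Krause and S.~Oppermann, \emph{Dimensions of triangulated categories via Koszul objects}, Math. Z. \textbf{265} (2010).

\bibitem{bh} B.~Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. \textbf{212} (2018).

\bibitem{bd} I.~Burban and Yu.~Drozd, \emph{Tilting on non--commutative rational projective curves}, Math. Ann. \textbf{351} (2011).

\bibitem{bdg} I.~Burban, Yu.~Drozd and V.~Gavran, \emph{Singular curves and quasi--hereditary algebras}, arXiv:1503.04565.

\bibitem{minors} I.~Burban, Yu.~Drozd and V.~Gavran, \emph{Minors and resolutions of non--commutative schemes}, arXiv:1501.06023.

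\bibitem{bikr} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, \emph{Cluster tilting for one--dimensional hypersurface singularities}, Adv. Math. \textbf{217} (2008).

\bibitem{cps} E.~Cline, B.~Parshall and L.~Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. \textbf{391} (1988).

\bibitem{dt} H.~Dao and R.~Takahashi, \emph{Upper bounds for dimensions of singularity categories}, arXiv:1203.1683.

\bibitem{es} P.~Eakin and A.~Sathaye, \emph{Prestable ideals}, J. Algebra \textbf{41} (1976).

\bibitem{dj} A.~J.~de Jong, \emph{Smoothness, semi--stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem{koe} S.~K\"onig, \emph{Every order is the endomorphism ring of a projective module over a quasi--hereditary order}, Comm. Algebra \textbf{19} (1991).

\bibitem{kl} A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

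\bibitem{la} P.~Lank, \emph{Descent conditions for generation in derived categories}, arXiv:2308.08080.

\bibitem{lo} P.~Lank and N.~Olander, \emph{Approximation by perfect complexes detects Rouquier dimension}, arXiv:2401.10146.

\bibitem{or} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009).

\bibitem{rou} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K--Theory \textbf{1} (2008).

\bibitem{zs} O.~Zariski and P.~Samuel, \emph{Commutative algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
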